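# A short proof that the SU(2,1) Bowditch set is a domain of discontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawton, Maloni and Palesi proved that the Bowditch set in the SU(2,1)-character variety of the one-holed torus is an open domain of discontinuity which strictly contains the convex cocompact characters. We derive this from one matrix inequality and one descent in a binary tree. The proof also shows that their trace threshold, which depends on the boundary trace, can be replaced by 6.

## 1. Introduction

Let $F_2=\langle a,b\rangle$ be the fundamental group of the one-holed torus. Let $\mathcal S$ be the set of essential simple closed curves, that is, of primitive elements of $F_2$ up to conjugacy and inversion. Write $|\gamma|$ for cyclically reduced word length, and $\ell$ for translation length in $\mathbf H^2_{\mathbb C}$. The character variety $\mathfrak X$ is the space of closed conjugation orbits in $\mathrm{Hom}(F_2,\mathrm{SU}(2,1))$. The mapping class group $\mathrm{Out}(F_2)$ acts on it by precomposition.

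Lawton, Maloni and Palesi [LMP] define the *Bowditch set* $\mathfrak X_{BQ}\subset\mathfrak X$ by two conditions:

- $\rho(\gamma)$ is loxodromic for every $\gamma\in\mathcal S$;
- only finitely many $\gamma\in\mathcal S$ satisfy $|\operatorname{tr}\rho(\gamma)|\le M(c)$.

Here $c=\operatorname{tr}\rho([a,b])$ and $M(c)=\max\{6,\sqrt{|\operatorname{Re}c|},D(c)\}$, where $D(c)$ is an implicitly defined constant. We use only that $6\le M(c)<\infty$.

Their main theorem is the following.

**Theorem A.** *The set $\mathfrak X_{BQ}$ is open in $\mathfrak X$ and invariant under $\mathrm{Out}(F_2)$, which acts on it properly discontinuously. It strictly contains the set of discrete, faithful, convex cocompact characters.*

We prove it together with a sharper form of their characterization of $\mathfrak X_{BQ}$.

**Theorem B.** *For $\rho\colon F_2\to\mathrm{SU}(2,1)$ the following are equivalent.*

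1. *Every $\rho(\gamma)$, $\gamma\in\mathcal S$, is loxodromic, and $|\operatorname{tr}\rho(\gamma)|<6$ for only finitely many $\gamma\in\mathcal S$.*
2. *Every $\rho(\gamma)$, $\gamma\in\mathcal S$, is loxodromic, and for each $K$ we have $|\operatorname{tr}\rho(\gamma)|\le K$ for only finitely many $\gamma\in\mathcal S$.*
3. *There are $k,m>0$ such that $\ell(\rho(\gamma))\ge k|\gamma|-m$ for all $\gamma\in\mathcal S$.*
4. *Condition 3 holds, with common constants $k,m$, for all representations in a neighbourhood of $\rho$.*

The definition of $\mathfrak X_{BQ}$ implies condition 1 and is implied by condition 2. So each of the four conditions defines $\mathfrak X_{BQ}$.

### Previous proofs

The model is the theory of Bowditch [B] and Tan–Wong–Zhang [TWZ] for $\mathrm{SL}(2,\mathbb C)$. The proof in [LMP] adapts it using Lawton's equations for the $\mathrm{SL}(3,\mathbb C)$-character variety. It passes through a fork lemma and its $\varepsilon$-version, connectivity of sublevel sets, a computer-algebra elimination that produces $D(c)$, and the construction of an attracting subgraph.

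Schlich [S2] proved openness, proper discontinuity and an analogue of Theorem B for actions on $\delta$-hyperbolic spaces. Her proof uses coarse geometry and also constructs a finite subtree of the Farey tree. Her threshold is already independent of $c$: it is translation length $329\delta$, or $217\delta$ for CAT($-1$) spaces. This is much larger than trace 6, which forces $\ell<4$.

Minsky's primitive stability [M] gives another construction of a domain of discontinuity. Schlich [S1] showed that it is equivalent to condition 3. To identify that domain with $\mathfrak X_{BQ}$, one still has to deduce condition 3 from the trace conditions.

### What is new

There are two simplifications.

First, we find an explicit class function $H$ on $\mathrm U(2,1)$ such that
$$H(AB)+H(AB^{-1})\ge 2H(A)H(B)\qquad\text{whenever }H(A),H(B)>1.$$
This is the inequality satisfied by $|\operatorname{tr}|/2$ on $\mathrm{SL}(2,\mathbb C)$. A coarse analogue for translation lengths is a key step in [S2]. Ours takes a few lines of linear algebra and does not involve the commutator.

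Second, we run the descent directly on the property of *locally uniform* growth. This proves $1\Rightarrow4$ in one step, so growth and openness come together. No connectivity statement or attracting subgraph is needed. Neither are the equations of the character variety or the stability of quasigeodesics.

The use of descending paths, of the sequences $\operatorname{tr}A^nB$, and of growth propagated down the Farey tree goes back to [B]. The deduction of proper discontinuity from uniform growth is the standard one, as in [M]. We do not treat the separate result of [LMP] on the homotopy type of $\mathfrak X$.

### Classical facts used

**Matrices** (see [G, §6.2]). Use the Hermitian form with matrix $\operatorname{diag}(1,1,-1)$ and the metric of holomorphic curvature $-1$. Let $A\in\mathrm U(2,1)$ have spectral radius $r=r(A)$. Then $\ell(A)=2\log r$ and $\operatorname{tr}A^{-1}=\overline{\operatorname{tr}A}$. If $A$ is not loxodromic, all its eigenvalues have modulus 1. If $A$ is loxodromic, then $r>1$ and its eigenvalues have the form
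$$re^{i\theta},\qquad e^{i(\theta+\varphi)},\qquad r^{-1}e^{i\theta}.\tag{1}$$
Of the corresponding eigenvectors $e_+,e_0,e_-$, the vectors $e_\pm$ are null and orthogonal to $e_0$, and we can take $\langle e_0,e_0\rangle=1$.

**The free group** (Nielsen [N]). Abelianization induces an isomorphism $\mathrm{Out}(F_2)\cong\mathrm{GL}(2,\mathbb Z)$. A primitive element is determined up to conjugacy by its image in $\mathbb Z^2$.

## 2. Two lemmas on matrices

Put $\kappa=\sqrt{24}$, so that $4<\kappa<5$. For $A\in\mathrm U(2,1)$ let $s=r+r^{-1}$, and define
$$h(A)=\frac{|\operatorname{tr}A|^2-1}{s},\qquad H(A)=\max\Big\{1,\frac{h(A)}{\kappa}\Big\}.$$
The function $H$ is continuous. It is unchanged by conjugation, by inversion and by multiplication by unit scalars.

If $A$ is not loxodromic, then $|\operatorname{tr}A|\le3$, so $h(A)\le4$ and $H(A)=1$. If $A$ is loxodromic, then $|\operatorname{tr}A|=|s+e^{i\varphi}|\ge s-1>1$. Hence
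$$h(A)=s+2\cos\varphi\qquad\text{and}\qquad|\operatorname{tr}A|-1\le h(A)\le4r.$$
In both cases,
$$\frac{|\operatorname{tr}A|-1}{\kappa}\le H(A)\le r(A).\tag{2}$$

**Lemma 1.** *If $H(A)>1$ and $H(B)>1$, then $H(AB)+H(AB^{-1})\ge2H(A)H(B)$.*

*Proof.* Both matrices are loxodromic. Multiplying them by unit scalars, we may assume that $\theta=0$ in (1) for both. Put $p=2\cos\varphi<s$, and let $P=\langle\,\cdot\,,e_0\rangle e_0$ be the projection onto the middle eigenline of $A$. Use primes for the corresponding data of $B$. Then
$$A+A^{-1}=sI-(s-p)P,\qquad B+B^{-1}=s'I-(s'-p')P'.$$
Multiply these and take traces. Since $\operatorname{tr}PP'=|\langle e_0,e_0'\rangle|^2\ge0$, we get
$$2\operatorname{Re}\big(\operatorname{tr}AB+\operatorname{tr}AB^{-1}\big)\ge3ss'-s(s'-p')-s'(s-p)=ss'+sp'+s'p.$$
Also
$$2\operatorname{Re}\big(\det AB+\det AB^{-1}\big)=2\cos(\varphi+\varphi')+2\cos(\varphi-\varphi')=pp'.$$
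Write $\tau(C)=\operatorname{Re}(\operatorname{tr}C+\det C)$. Adding the last two displays gives
$$2\tau(AB)+2\tau(AB^{-1})\ge(s+p)(s'+p')=24\,H(A)H(B).$$

It remains to show that $\tau(C)\le6H(C)$ for every $C\in\mathrm U(2,1)$. If $C$ is not loxodromic, then $\tau(C)\le4$. Otherwise let $s,\theta,\varphi$ now refer to $C$, and put $t=|\sin\theta|$. Using $\cos(2\theta+\varphi)\le\cos\varphi+2t$, we find
$$\begin{aligned}
\tau(C)&=s\cos\theta+\cos(\theta+\varphi)+\cos(3\theta+\varphi)\\
&=\cos\theta\,\big(s+2\cos(2\theta+\varphi)\big)\\
&\le\sqrt{1-t^2}\,\big(h(C)+4t\big)\ \le\ \sqrt{1-t^2}\,(\kappa+4t)\,H(C).
\end{aligned}$$
By Cauchy–Schwarz, $(\kappa+4t)^2\le(48+16)(\tfrac12+t^2)$. By the AM–GM inequality, $(1-t^2)(\tfrac12+t^2)\le\tfrac9{16}$. Therefore $\sqrt{1-t^2}\,(\kappa+4t)\le6$. ∎

**Lemma 2.** *Let $A,B\in\mathrm{SU}(2,1)$ with $A$ loxodromic. Suppose that $|\operatorname{tr}A^nB|$ does not tend to $1$ as $n\to+\infty$. Then there are $\lambda>1$, $N\ge1$ and a neighbourhood of $(A,B)$ in which every pair $(X,Y)$ satisfies $H(X^nY)\ge\lambda^n$ for all $n\ge N$.*

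*Proof.* Let $\mu_+,\mu_0,\mu_-$ be the eigenvalues (1) of $A$. Let $b_+,b_0,b_-$ be the diagonal entries of $B$ in the basis $e_+,e_0,e_-$. Then
$$\operatorname{tr}A^nB=b_+\mu_+^n+b_0\mu_0^n+b_-\mu_-^n.$$

Suppose that $b_+=0$. Then $Be_+$ lies in $e_-^\perp=\operatorname{span}(e_0,e_-)$, where a vector $xe_0+ye_-$ has Hermitian square $|x|^2$. Since $Be_+$ is null, it is a nonzero multiple of $e_-$. The unit vector $Be_0$ is orthogonal to it, so $Be_0\in e_-^\perp$ and $|b_0|=1$. Thus $|\operatorname{tr}A^nB|\to1$, contrary to assumption.

So $b_+\ne0$, and $|\operatorname{tr}A^nB|\ge|b_+|r^n-|b_0|-|b_-|$. The eigenvalues of $A$ are simple, so $r,b_+,b_0,b_-$ vary continuously near $(A,B)$. By (2), any $\lambda$ with $1<\lambda<r(A)$ works. ∎

## 3. The descent

Consider the two binary trees with roots $(a,b)$ and $(a,b^{-1})$, in which a node $(u,v)$ has children $(u,uv)$ and $(uv,v)$. Every node is a basis of $F_2$. Its entries are positive words in the letters of its root, so $|uv|=|u|+|v|$.

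A word is *below* a node if it is an entry of that node or of one of its descendants. By the Euclidean algorithm, every primitive vector of $\mathbb Z^2$ is, up to sign, the image of a word below a root. Hence every element of $\mathcal S$ is represented by such a word.

For a representation $\sigma$, write $H_\sigma(w)=H(\sigma(w))$. Invariance under conjugation and inversion gives
$$H_\sigma(xy^{-1})\in\{H_\sigma(u),H_\sigma(v)\}\qquad\text{if }(x,y)\text{ is a child of }(u,v).\tag{3}$$
Call a node $(u,v)$ *good for $\sigma$* if
$$H_\sigma(u)>1,\qquad H_\sigma(v)>1,\qquad H_\sigma(uv^{-1})<H_\sigma(u)H_\sigma(v).$$
This is an open condition on $\sigma$.

**Lemma 3.** *Let $(u,v)$ be good for $\sigma$, and let $\lambda>1$. If $H_\sigma(w)\ge\lambda^{|w|}$ holds for $w=u$ and $w=v$, then it holds for every word $w$ below $(u,v)$.*

*Proof.* Lemma 1 gives $H_\sigma(uv)>H_\sigma(u)H_\sigma(v)\ge\lambda^{|uv|}$. In particular $H_\sigma(uv)$ exceeds both $H_\sigma(u)$ and $H_\sigma(v)$, so both children are good by (3). Now use induction. ∎

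Fix a representation $\rho$. Say that a node *grows* if there are $\lambda>1$ and a neighbourhood $U$ of $\rho$ such that all but finitely many words $w$ below the node satisfy
$$H_\sigma(w)\ge\lambda^{|w|}\qquad\text{for all }\sigma\in U.$$
This notion has three immediate properties.

- **(G1)** A node that is good for $\rho$ grows, by Lemma 3 and continuity.
- **(G2)** A node grows if both its children grow.
- **(G3)** If both roots grow, then $\rho$ satisfies condition 4. Indeed, $\ell\ge2\log H$ by (2), and the constant $m$ absorbs the finitely many exceptional words.

**Proposition 4.** *If $\rho$ satisfies condition 1, then every node grows.*

*Proof.* Otherwise (G2) gives an infinite sequence of nodes $(u_j,v_j)$, each a child of the previous one, none of which grows. By (G1), none is good for $\rho$. Each step replaces one of the two entries.

*Case 1: both entries are replaced infinitely often.* Then $|u_j|,|v_j|\to\infty$. By condition 1 and (2), for all large $j$ we have
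$$H_\rho(u_j),\ H_\rho(v_j)\ \ge\ 5/\kappa>1.$$
Since $(u_{j+1},v_{j+1})$ is not good, (3) gives
$$H_\rho(u_{j+1})H_\rho(v_{j+1})\le\max\{H_\rho(u_j),H_\rho(v_j)\}\le\frac\kappa5\,H_\rho(u_j)H_\rho(v_j).$$
These products therefore tend to $0$, which contradicts $H\ge1$.

*Case 2: one entry is eventually constant.* Suppose it is the first, so that the sequence ends with the nodes $(u,u^nv)$, $n\ge0$. By condition 1, $\rho(u)$ is loxodromic and $|\operatorname{tr}\rho(u^nv)|\ge6$ for large $n$. Lemma 2 gives $\lambda>1$, $N\ge1$ and a neighbourhood $U$ of $\rho$ with
$$H_\sigma(u^nv)\ge\lambda^n\qquad(\sigma\in U,\ n\ge N).$$
Shrink $U$ and increase $N$ so that also $H_\sigma(u)<\lambda^N$ on $U$. Then the nodes
$$(u^{n+1}v,\,u^nv),\qquad n\ge N,$$
are good for every $\sigma\in U$. Since $|u^nv|\le n|uv|$, Lemma 3 applies to all of them with the same constant $\lambda^{1/|uv|}$. Every word below $(u,u^Nv)$, except $u$, is below one of these nodes. So $(u,u^Nv)$ grows, a contradiction.

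If the second entry is eventually constant, the sequence ends with the nodes $(uv^n,v)$. The same argument applies to the nodes $(uv^n,uv^{n+1})$, because $uv^n$ is conjugate to $v^nu$. ∎

## 4. Proofs of the theorems

### Proof of Theorem B

Proposition 4 and (G3) give $1\Rightarrow4$. The implications $4\Rightarrow3$ and $2\Rightarrow1$ are trivial.

Assume condition 3. Since $|\operatorname{tr}A|\ge r(A)-2$, a bound on $|\operatorname{tr}\rho(\gamma)|$ bounds $|\gamma|$. This gives the finiteness in condition 2. Suppose that $(u,v)$ is a basis and $\rho(u)$ is not loxodromic. By the Jordan form, $\|\rho(u)^n\|=O(n^2)$, so $\ell(\rho(u^nv))=O(\log n)$. But $u^nv$ is primitive, and its image in $\mathbb Z^2$ shows that $|u^nv|$ grows linearly. This contradicts condition 3. Hence $3\Rightarrow2$. ∎

### Proof of Theorem A

**Invariance and openness.** Condition 2 is invariant under $\mathrm{Aut}(F_2)$, and condition 4 is open.

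**Proper discontinuity.** Let $\mathcal K\subset\mathfrak X_{BQ}$ be compact. The quotient map onto $\mathfrak X$ is open, so $\mathcal K$ is covered by the images of finitely many neighbourhoods from condition 4. Thus condition 3 holds on $\mathcal K$ with common constants $k,m$. By continuity, there is $L$ such that $\ell(\sigma(a)),\ell(\sigma(b))\le L$ for all $[\sigma]\in\mathcal K$.

Let $\Phi\in\mathrm{Aut}(F_2)$, and suppose that $[\sigma]$ and $[\sigma\circ\Phi]$ both lie in $\mathcal K$. Then
$$k|\Phi(x)|-m\le\ell\big(\sigma(\Phi(x))\big)\le L\qquad(x=a,b).$$
This bounds the entries of the matrix of $\Phi$ in $\mathrm{GL}(2,\mathbb Z)\cong\mathrm{Out}(F_2)$. So only finitely many mapping classes move $\mathcal K$ to meet itself.

**Containment.** Let $\rho$ be discrete, faithful and convex cocompact, and fix $o\in\mathbf H^2_{\mathbb C}$. By the Švarc–Milnor lemma, the orbit map $g\mapsto\rho(g)o$ is a quasi-isometric embedding. So for some $k>0$,
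$$\ell(\rho(g))\ge\lim_{n\to\infty}\tfrac1n\,d\big(o,\rho(g)^no\big)\ge k|g|\qquad\text{for all }g\in F_2.$$
In particular, condition 3 holds.

**Strictness.** Put $q=\sqrt3$, and define $\rho$ by
$$\rho(a)=A=\begin{pmatrix}2&0&q\\0&1&0\\q&0&2\end{pmatrix},\qquad
\rho(b)=B=\begin{pmatrix}1&0&0\\0&2&q\\0&q&2\end{pmatrix},\qquad
\text{so that}\quad AB=\begin{pmatrix}2&3&2q\\0&2&q\\q&2q&4\end{pmatrix}.$$
The inverses of $A$ and $B$ are obtained by replacing $q$ with $-q$.

Both $A$ and $B$ have eigenvalues $1$ and $2\pm\sqrt3$, so $H(A)=H(B)=6/\kappa>1$. Also $\operatorname{tr}AB^{\pm1}=8$, so $H(AB^{\pm1})>1$ by (2). By (3), all four children of the two roots are good for $\rho$. By (G1)–(G3), $\rho$ satisfies condition 4.

On the other hand, $A^{-1}B^{-1}$ is $AB$ with $q$ replaced by $-q$, and multiplying gives
$$\operatorname{tr}(ABA^{-1}B^{-1})=(4-6)+(4-6)+(16-6-6)=0.$$
The commutator therefore has characteristic polynomial $x^3-1$, and so has order 3. Thus $\rho$ is not faithful.

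Finally, we check that the orbit of $\rho$ is closed, so that $\rho$ defines a point of $\mathfrak X$. Suppose that $g_j\rho g_j^{-1}$ converges. Then $A$ and $B$ move the points $g_j^{-1}o$ a bounded distance, so both fix any accumulation point of this sequence at infinity. But the fixed points at infinity are $[\pm1:0:1]$ for $A$ and $[0:\pm1:1]$ for $B$. Hence $(g_j^{-1}o)$ is bounded, a subsequence of $(g_j)$ converges, and the limit representation is conjugate to $\rho$.

So $[\rho]$ lies in $\mathfrak X_{BQ}$ and is not a discrete, faithful, convex cocompact character. ∎

**Remark.** The paper [LMP] also characterizes $\mathfrak X_{BQ}$ by finiteness of its auxiliary graph $T_\rho(K)$, for $K\ge M(c)$. Our proof does not need this graph, but that characterization follows from Theorem B and the description of the graph given there. The graph is a union of nonempty chains of Farey triangles, one around each curve with $|\operatorname{tr}|\le K$. Around a non-loxodromic curve the chain is infinite. Around a loxodromic curve it consists of triangles whose traces satisfy a finite bound. So condition 2 makes the graph finite. Conversely, finiteness of the graph implies condition 1, because non-loxodromic curves have $|\operatorname{tr}|\le3$ and each triangle involves only three curves.
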